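# Splitting the Bismut–Freed Connection on the Determinant Line Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a family of first-order elliptic operators on a closed manifold, of product form near a hypersurface. We prove that the splitting isomorphism of determinant line bundles carries the Bismut–Freed connection to the ζ-connection of the boundary problem on the cut manifold, tensored with a canonical boundary connection. The only correction is an explicit exact form, which vanishes in even dimensions. Curvature and holonomy therefore split exactly, with no surgery or adiabatic limit.

## 1. Introduction

Consider chiral Dirac operators $D_b$, $b\in B$, on a closed even-dimensional manifold $M=X^0\cup_Y X^1$, with restrictions $D^0,D^1$ to the two pieces. Scott [S1] used the partition to put connections on the determinant bundles of $D$, $(D^0,P)$ and $(D^1,1-P)$, and showed that their curvatures add. His connection on $\operatorname{Det}D$ depends on the partition. It is not the Bismut–Freed connection [BF], whose curvature is the local index form and whose holonomy is the global anomaly.

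Here we split the Bismut–Freed connection itself. For any Grassmann sections $P_+,P_-$ we prove that the isomorphism
$$\operatorname{Det}D\;\cong\;\operatorname{Det}(D^0,P_+)\otimes\operatorname{Det}(D^1,1-P_-)\otimes\operatorname{DET}(P_+,P_-)\tag{1.1}$$
is **parallel** when the first three bundles carry ζ-connections and the last carries Scott's connection. The general statement, Theorem 5.1, allows any first-order elliptic family of product form near $Y$, in any dimension. The hypersurface need not separate, and the boundary operators need not have kernels of constant rank. Scott's additivity formula is a corollary. So is the relation between his connection on $\operatorname{Det}D$ and that of Bismut and Freed, a comparison announced in [S1].

The closest earlier results are of three kinds.

- Piazza [P] splits the Bismut–Freed connection in a surgery limit, into $b$-connections on manifolds with cylindrical ends. Bunke and Park [BP] treat surgery in the adiabatic limit, and Nelson [N] computes the holonomy of the $b$-connection.
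- Scott [S2] constructs a ζ-connection for the boundary problems themselves. He determines how its curvature depends on the boundary condition, for a fixed manifold with boundary.
- Loya and Park [LP] prove an exact gluing formula for the ζ-determinant of the Dirac Laplacian. This concerns the Quillen norm and corresponds to the real part of our identity. Curvature and holonomy lie in the imaginary part.

To our knowledge, no gluing law for the connection at finite collar length was known. The proof compares Green operators through a boundary determinant, as in Forman [F] and Scott–Wojciechowski [SW]. It also uses the half-line heat kernels of [APS] and the smoothing perturbations of Melrose and Piazza [MP].

## 2. Boundary conditions and determinant bundles

Take a smooth fibration over $B$ with closed Riemannian fibres $M$, Hermitian bundles $E^\pm$, and a smooth family $D$ of first-order elliptic differential operators from $E^+$ to $E^-$. A horizontal distribution and unitary connections on $E^\pm$ give unitary connections $\nabla$ on the bundles of fibrewise sections [BF].

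Let $Y\subset M$ be a family of closed cooriented hypersurfaces. We assume that all data are products on a collar $(-2,2)\times Y$ with coordinate $u$. That is, the metrics are products and $E^\pm$ are unitarily identified with the pull-back of one bundle on $Y$, in such a way that
$$D=\partial_u+A,\qquad \nabla=\nabla^Y.$$
Here $A$ is self-adjoint and independent of $u$, and $\nabla^Y$ acts on the bundle $\mathcal H_Y$ of sections over $Y$. Dirac families with product data have this form. The width of the collar plays no role.

Let $X$ be $M$ cut along $Y$, and let $\gamma_\pm$ be the boundary values from the sides $\pm u>0$. If $Y$ separates, then $X=X^0\sqcup X^1$ with $X^0$ on the side $u\ge0$.

An operator is *smoothing* if its kernel is smooth up to the boundary, and $\equiv$ denotes equality modulo such operators. An operator is *regular* if it and its adjoint act continuously on sections smooth up to the boundary. If $L$ is regular and $S$ is smoothing, then $LS$ and $SL$ are smoothing and have the same trace.

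A *Grassmann section* is a smooth family of orthogonal projections $P$ on $\mathcal H_Y$ such that $P-\vartheta(A)$ is a smooth family of smoothing operators. Here $\vartheta$ is a smooth function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Put $P^\perp=1-P$ and
$$K=[P,\nabla^YP],\qquad A_P=P\ell(A)P-P^\perp\ell(A)P^\perp,$$
where $\ell>0$ is smooth and $\ell(\lambda)=|\lambda|$ for $|\lambda|\geq1$. These have the following properties.

- $K$ is skew-adjoint of order $0$, and $PKP=P^\perp KP^\perp=0$.
- $\nabla^Y+K=P\nabla^YP+P^\perp\nabla^YP^\perp$, the products on the right being compositions.
- $A_P\equiv A$ is invertible, and its positive spectral projection is $P$.

Fix Grassmann sections $P_\pm$, with ranges $W_\pm$ and associated operators $K_\pm$, $A_\pm$. Then $k=K_+-K_-$ is smoothing. Define boundary operators on $H^1(X)$ by
$$\beta_M\psi=\gamma_+\psi-\gamma_-\psi\in\mathcal W_M:=\mathcal H_Y,$$
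$$\beta_X\psi=(P_+\gamma_+\psi,\,-P_-^\perp\gamma_-\psi)\in\mathcal W_X:=W_+\oplus W_-^\perp .$$
They map onto the $H^{1/2}$ completions. For $j=M,X$, let $T_j$ be $D$ with domain $\ker\beta_j$. Thus $T_M$ is $D$ on the closed manifold. In the separating case, $T_X=(D^0,P_+)\oplus(D^1,1-P_-)$.

We use the standard elliptic theory of these problems [BW, BB]. Each $T_j$ is Fredholm. Its adjoint is $D^*$ with the condition $\gamma_+=\gamma_-$ if $j=M$, and with $P_+^\perp\gamma_+=P_-\gamma_-=0$ if $j=X$. For $T=T_j$ or $T_j^*$ and $s\geq0$, one has the regularity estimate
$$\|\psi\|_{s+1}\le C(\|T\psi\|_s+\|\psi\|_0)$$
in the Sobolev norms of $X$. In particular, $e^{-tT^*T}$ is smoothing.

We describe determinant bundles in Segal's way, as in [S1]. A *bordering* of a Fredholm family $T$ over an open subset of $B$ is an invertible family
$$\hat T=(T\oplus0)+\alpha:\ \operatorname{Dom}T\oplus\mathbb C^p\to L^2\oplus\mathbb C^q$$
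with $\alpha$ smoothing. Each bordering gives a frame $[\hat T]$ of $\operatorname{Det}T$, subject to
$$[\hat T\oplus1]=[\hat T],\qquad [\hat T']=\det{}_F(\hat T^{-1}\hat T')\,[\hat T].$$

By definition, $\operatorname{DET}(P_+,P_-)$ is the determinant bundle of $P_-P_+:W_+\to W_-$. Equivalently, it is the determinant bundle of
$$J=P_-P_+\oplus1:\ \mathcal W_X\to W_-\oplus W_-^\perp=\mathcal W_M .$$
Give each summand the compression of $\nabla^Y$, so that $\mathcal W_M$ carries $\nabla^Y+K_-$. Then $\nabla J$ is smoothing. Scott's *canonical connection* $\nabla^{\rm can}$ has connection form $\operatorname{Tr}(\Phi^{-1}\nabla\Phi)$ in the frame given by a bordering $\Phi$ of $J$.

## 3. The splitting isomorphism

Let $O=M\setminus\{|u|\le1\}$. An *adapted pair* consists of borderings
$$\hat T_j=(\hat D,c_j),\qquad \hat D(\psi,w)=D\psi+aw\qquad(j=M,X).$$
The map $a:\mathbb C^p\to C_c^\infty(O)$ is the same for both $j$. The components of $c_j$, which takes values in $\mathbb C^{q_j}$, are pairings with elements of $C_c^\infty(O)\oplus\mathbb C^p$.

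**Lemma 3.1.** *Adapted pairs exist near every point of $B$.*

*Proof.* A solution of $D\psi=0$ or $D^*\psi=0$ on $X$ that vanishes on $O$ is zero. Indeed, on each side of the collar its coefficients in an eigenbasis of $A$ are exponentials in $u$. We can therefore choose $a$ so that $\hat D$ is onto on both domains. For the same reason, functionals of the stated type separate the points of the two finite-dimensional kernels of $\hat D$. Choose $c_j$ to be bijective on the corresponding kernel. Invertibility persists nearby. ∎

Fix an adapted pair and put $\hat\beta_j=(\beta_j,c_j)$. The operator $\mathbf D_j=(\hat D,\hat\beta_j)$ is invertible on $H^1(X)\oplus\mathbb C^p$. Write its inverse as $(G_j,\mathcal E_j)$, so that
$$\hat DG_j=1,\quad\hat\beta_jG_j=0,\quad\hat D\mathcal E_j=0,\quad\hat\beta_j\mathcal E_j=1.$$
By elliptic regularity for $T_j$ and $T_j^*$, the operator $G_j$ is regular. Set
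$$\Phi=\hat\beta_M\mathcal E_X,\qquad\mathcal F=\hat\beta_MG_X.$$
Then $\Phi$ is invertible, with inverse $\hat\beta_X\mathcal E_M$, and
$$\mathcal E_M=\mathcal E_X\Phi^{-1},\qquad G_M-G_X=-\mathcal E_M\mathcal F.\tag{3.1}$$

We also fix some cutoff functions. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, with restrictions $\chi_\pm$ to the sides $\pm u\ge0$. Take a partition of unity $\phi_0+\phi_++\phi_-=1$ on $X$, where $\phi_\pm$ is a function of $u$ on the side $\pm u\geq 0$. We require that $\phi_\pm=1$ near $u=0$, and that $\chi_\pm=1$ near $\operatorname{supp}\phi_\pm$. Finally, let $\chi_0$ vanish near $Y$ and equal $1$ near $\operatorname{supp}\phi_0$.

**Lemma 3.2.** *The operator $\Phi$ is a bordering of $J$, and*
$$\mathcal E_M\equiv\chi_+e^{-uA_+}P_+-\chi_-e^{-uA_-}P_-^\perp,$$
$$\mathcal Ff\equiv-\int_0^1\chi e^{uA_+}P_+^\perp f\,du-\int_{-1}^0\chi e^{uA_-}P_-f\,du.$$
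*In particular, $\mathcal E_M$ and $\mathcal F$ are regular. Moreover, let $\nu\in\{0,+,-\}$ and let $\pi$ be $P_+\oplus0$ or its complement. Then at least one of $\chi_\nu\mathcal E_M\pi$ and $\pi\mathcal F\phi_\nu$ is smoothing.*

*Proof.* On $\mathcal W_X$ define
$$E(g_+,g_-)=\chi_+e^{-uA_+}g_+-\chi_-e^{-uA_-}g_-.$$
Then $\beta_XE=1$ and $c_XE=0$. The operator $\hat DE$ is smoothing, because $A\equiv A_\pm$ and $\chi'$ vanishes near $0$. Hence $\mathcal E_X=E-G_X\hat DE\equiv E$ on $\mathcal W_X$. It follows that $\Phi(g_+,g_-)\equiv g_++g_-$, so $\Phi\equiv J$ and $\Phi^{-1}\equiv(P_+,P_-^\perp)$. The formula for $\mathcal E_M$ now follows from (3.1).

Next let $\psi=G_Xf$. Then $P_+\gamma_+\psi=0$, and $D\psi=f$ on $|u|<1$. On the positive side,
$$\partial_u(\chi e^{uA_+}P_+^\perp\psi)=\chi e^{uA_+}P_+^\perp f+\big(\chi'e^{uA_+}P_+^\perp-\chi e^{uA_+}P_+^\perp(A-A_+)\big)\psi .$$
Integrate over $[0,1]$. The last term contributes a smoothing operator applied to $G_Xf$. This computes $\gamma_+\psi$, and $\gamma_-\psi$ is computed in the same way.

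The last assertion follows from the two formulas, since $P_+\equiv P_-$. ∎

**Proposition 3.3.** *The rule $[\hat T_M]\mapsto[\hat T_X]\otimes[\Phi]$ defines an isomorphism*
$$\operatorname{Det}T_M\cong\operatorname{Det}T_X\otimes\operatorname{DET}(P_+,P_-)\tag{3.2}$$
*that does not depend on the adapted pair.*

*Proof.* Adding an identity block to both borderings replaces $\Phi$ by $\Phi\oplus1$. So it suffices to compare two pairs with the same $p$, and hence the same $q_j$. We have
$$U:=\mathbf D_M\mathbf D_X^{-1}=\begin{pmatrix}1&0\\ \mathcal F&\Phi\end{pmatrix},$$
and each $\mathbf D_j'-\mathbf D_j$ has finite rank. Therefore
$$\det{}_F(\Phi^{-1}\Phi')=\det{}_F(U^{-1}U')=\frac{\det_F(\mathbf D_M^{-1}\mathbf D_M')}{\det_F(\mathbf D_X^{-1}\mathbf D_X')}.$$
The range of $\mathbf D_j^{-1}\mathbf D_j'-1$ lies in $\operatorname{Dom}T_j\oplus\mathbb C^p$. Hence $\det_F(\mathbf D_j^{-1}\mathbf D_j')=\det_F(\hat T_j^{-1}\hat T_j')$, which gives the required compatibility. ∎

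When $Y$ separates, direct sums of borderings identify (3.2) with (1.1). The usual ordering sign is locally constant and does not affect connections.

## 4. The zeta connection

The connection $\nabla$ need not preserve the domain of $T_X$. On sections of both $E^\pm$ over $X$ we therefore use
$$\nabla^X=\nabla+\chi_+K_++\chi_-K_-.$$
This connection is unitary and makes $\beta_X$ parallel. A domain-preserving connection is also the starting point of [S2], but we use no result from that paper.

We differentiate $T_M$ with $\nabla$ and $T_X$ with $\nabla^X$. Thus $\nabla T_M=\nabla D$, and
$$x:=\nabla T_X=\nabla D+y_++y_-,\qquad y_\pm=\chi_\pm[K_\pm,A]-\chi_\pm'K_\pm .$$
These operators contain no $u$-derivatives in the collar, so they are regular. In the estimates below, 1-forms are evaluated on a fixed tangent vector to $B$.

Let $T$ be $T_M$, $T_X$, or one of the two summands of $T_X$ in the separating case. For a bordering $\hat T$, put
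$$Q_t=\int_0^tT^*e^{-sTT^*}ds,\qquad h(t)=\operatorname{Tr}\big(\hat T^{-1}\nabla\hat T-Q_t\nabla T\big).$$
The trace exists because
$$\hat T^{-1}-Q_t=\hat T^{-1}\big((e^{-tTT^*}\oplus1)-\alpha Q_t\big)$$
is smoothing. The *ζ-connection* $\nabla^\zeta$ has, in the frame $[\hat T]$, the connection form
$$\omega=\operatorname{fp}h:=\operatorname*{FP}_{s=0}\ \frac1{\Gamma(s)}\int_0^1t^{s-1}h(t)\,dt.\tag{4.1}$$
Here FP is the constant Laurent coefficient of the meromorphic continuation, whose existence is shown in Theorem 4.4. Note that $\operatorname{fp}(c+O(t^\epsilon))=c$ for $\epsilon>0$.

If $\hat T=T$ is invertible, (4.1) is the familiar form
$$\omega=\operatorname*{FP}_{s=0}\operatorname{Tr}\big((T^*T)^{-s}T^{-1}\nabla T\big).$$
For $T_M$, borderings built from the small eigenvalues turn (4.1) into the definition of the Bismut–Freed connection $\nabla^{\rm BF}$.

For an adapted pair, put $S_t^j=G_j-Q_t^j$. This operator is smoothing, and
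$$h_j(t)=\operatorname{Tr}(S_t^j\,\nabla T_j)+r_j,\qquad r_j=\operatorname{Tr}(G_j\nabla a)+\operatorname{Tr}(\mathcal E_j\nabla c_j).\tag{4.2}$$

We compare $Q_t^j$ with models. Let $Q_t^{M,\pm}$ be the operator $Q_t$ for $\partial_u+A_\pm$ on $\mathbb R\times Y$. Let $Q_t^{X,\pm}$ be the same for the half-cylinder $\pm u\ge0$, with the boundary condition of $T_X$.

**Lemma 4.1.** *As $t\to0$, the operators*
$$\chi_0(Q_t^X-Q_t^M)\phi_0x\qquad\text{and}\qquad\chi_\pm(Q_t^j-Q_t^{j,\pm})\phi_\pm x\quad(j=M,X)$$
*are $O(t^{1/4})$ in trace norm.*

*Proof.* For the two operators being compared, in the order written, form the self-adjoint operators $\mathcal D,\mathcal D'$ of the shape $\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. Let $R,R'$ be their resolvents at $z$.

The operator $Q_t$ is a corner of $q_t(\mathcal D)$, where $q_t(z)=(1-e^{-tz^2})/z$. We compute it by Cauchy's formula on the contour $|\operatorname{Im}z|=1+\frac12|\operatorname{Re}z|$. There $|q_t(z)|\le C\min(t|z|,|z|^{-1})$ for $t\le1$. It therefore suffices to prove
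$$\|\chi_\nu(R-R')\phi_\nu x\|_1=O(|z|^{-1/2}).\tag{4.3}$$
On the contour, both resolvents are $O(|z|^{-1})$ on $L^2$ and $O(1)$ from $L^2$ to $H^1$. For the models, the second bound follows from $\|T\psi\|^2\ge\|\partial_u\psi\|^2+\|A_\pm\psi\|^2$ and the same inequality for $T^*$.

Choose a cutoff $\rho$ that equals $1$ near $\operatorname{supp}\chi_\nu$ and maps $\operatorname{Dom}\mathcal D'$ into $\operatorname{Dom}\mathcal D$. If $\nu=0$, take it supported away from $Y$. Otherwise take it to be a function of $u$ supported in the collar. Then
$$\chi_\nu(R-R')\phi_\nu x=-\chi_\nu R\,(\eta+\rho\mathcal V)\,R'\phi_\nu x,\qquad\eta=[\mathcal D',\rho].$$
Here $\mathcal V=0$ if $\nu=0$. Otherwise $\mathcal V$ is off-diagonal, with entries $A-A_\pm$.

The supports of $\eta$ and $\phi_\nu$ are disjoint. Commuting nested cutoffs through $R'$ gives, for every $N$,
$$\eta R'\phi_\nu=\pm\,\eta R'\eta_1R'\cdots\eta_NR'\phi_\nu,\tag{4.4}$$
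where the $\eta_i$ are the commutators of $\mathcal D'$ with those cutoffs.

If $\nu=0$, then $R'$ is a resolvent on the closed manifold. So (4.4) decays rapidly in $z$ as a map between any two Sobolev spaces, and (4.3) follows.

If $\nu=\pm$, take the nested cutoffs to be functions of $u$. Put $\Lambda=|A_\pm|$ and $L=\rho_1(u)\Lambda^{-m}$, where $\rho_1$ is a cutoff in the collar equal to $1$ on $\operatorname{supp}\rho$. Choose $m$ so that $\Lambda^{-m}$ is Hilbert–Schmidt. The inclusion $H^{3/4}\subset L^2$ on a bounded interval is Hilbert–Schmidt, and hence so is $L:H^{3/4}\to L^2$. Interpolating the resolvent bounds and taking an adjoint gives
$$\|RL\|_2+\|LR'\|_2=O(|z|^{-1/4}).$$
The operator $\Lambda$ commutes with $R'$, $\eta$ and the $\eta_i$. Also, $\Lambda R'$ and $\Lambda^{-1}\phi_\pm x$ are uniformly bounded. Taking $N=2m+1$ in (4.4), we obtain
$$(\eta+\rho\mathcal V)R'\phi_\pm x=L\,U\,LR'\,(\Lambda^{-1}\phi_\pm x),$$
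where
$$U=\pm\eta(\Lambda R')\eta_1\cdots(\Lambda R')\eta_N+\rho\Lambda^m\mathcal V\Lambda^{m+1}$$
is uniformly bounded. The two Hilbert–Schmidt bounds now give (4.3). ∎

Let $\mu\in C^\infty(B)$ be the constant term in the expansion of $\operatorname{Tr}e^{-tA^2}$ as $t\to0$. Thus $\mu=\zeta_{A^2}(0)+\dim\ker A$. It vanishes when $\dim Y$ is odd. Define $e_0=0$ and
$$e_\pm(t)=\operatorname{Tr}\big(\varepsilon_t(A_\pm)\nabla^YA_\pm\big),\qquad\varepsilon_t(\lambda)=\frac{\operatorname{erfc}(\sqrt t\,|\lambda|)-e^{-t\lambda^2}}{4\lambda}.$$

**Proposition 4.2.** *For $\nu\in\{0,+,-\}$,*
$$\operatorname{Tr}\big((S_t^M-S_t^X)\phi_\nu x\big)=-\operatorname{Tr}(\chi_\nu\mathcal E_M\mathcal F\phi_\nu x)-e_\nu(t)+O(t^{1/4}).$$
*Moreover, $\operatorname{fp}e_\pm=\frac14\log2\;d\mu$.*

*Proof.* Since $\phi_\nu x\chi_\nu=\phi_\nu x$, we may insert $\chi_\nu$ on the left inside the trace. The operator $\chi_\nu(G_M-G_X)\phi_\nu x$ is smoothing by Lemma 3.2, and by (3.1) it gives the first term. By Lemma 4.1, it remains to show that
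$$\operatorname{Tr}\big(\chi_\pm(Q_t^{M,\pm}-Q_t^{X,\pm})\phi_\pm x\big)=e_\pm(t)+O(t^{1/2}).\tag{4.5}$$

Take the positive side, and decompose in an eigenbasis of $A_+$. Put $p_s(v)=(4\pi s)^{-1/2}e^{-v^2/4s}$. For an eigenvalue $\lambda>0$, the operator $T^*T$ on the half-line has Dirichlet heat kernel
$$e^{-s\lambda^2}\big(p_s(u-v)-p_s(u+v)\big).$$
Hence $Q_t^{M,+}-Q_t^{X,+}$ has kernel $n_t(\lambda,u+v)$ on the half-line, where
$$n_t(\lambda,v)=\int_0^te^{-s\lambda^2}\big(p_s'(v)+\lambda p_s(v)\big)ds .$$
This is smooth up to $v=0$, because $n_\infty=0$. Also,
$$\int_0^\infty n_t(\lambda,2u)\,du=\int_0^te^{-s\lambda^2}\Big(\frac\lambda4-\frac1{4\sqrt{\pi s}}\Big)ds=\varepsilon_t(\lambda).$$
For $\lambda<0$, the half-line operator is minus the adjoint of the one for $|\lambda|$. The kernel is then $-n_t(|\lambda|,u+v)$, and the integral is again $\varepsilon_t(\lambda)$.

On $\operatorname{supp}\phi_+$ we have $x=\nabla^YA+[K_+,A]$, which is independent of $u$. Only its diagonal entries $x_{\lambda\lambda}=O(|\lambda|)$ enter the trace. By Gaussian decay, replacing $\phi_+$ by $1$ in the diagonal integrals costs $O(t^\infty)$. So the left side of (4.5) is $\sum_\lambda x_{\lambda\lambda}\varepsilon_t(\lambda)+O(t^\infty)$.

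Now $x\equiv\nabla^YA_++[K_+,A_+]$, and the commutator has zero diagonal entries. The smoothing remainder contributes $O(t^{1/2})$, since $|\varepsilon_t|\le C\sqrt t$. This proves (4.5) on the positive side. Reflection in $u$ changes the signs of both $Q_t$ and $A_-$. Since $\varepsilon_t$ is odd, it gives (4.5) on the negative side.

Finally, let $\zeta_\pm(s)=\operatorname{Tr}|A_\pm|^{-2s}$. This is regular at $0$, and $\zeta_\pm(0)=\mu$ because $A_\pm\equiv A$ is invertible. Termwise integration for large $\operatorname{Re}s$ gives
$$\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e_\pm(t)\,dt=\frac1{8s}\Big(1-\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}\Big)\,d\zeta_\pm(s).$$
The bracket is $2s\log2+O(s^2)$, and the contribution of $t\geq 1$ vanishes at $s=0$. ∎

Let $C$ be the restriction of $\gamma_+\mathcal E_M$ to $\mathcal H_Y$. By Lemma 3.2, $C\equiv P_\pm$.

**Proposition 4.3.** *We have*
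$$\operatorname{Tr}(S_t^My_\pm)=\pm\operatorname{Tr}\big(K_\pm(C-P_\pm)\big)+O(t^{1/2}).$$
*Consequently, $\operatorname{Tr}\big(S_t^M(y_++y_-)\big)=\operatorname{Tr}(kC)+O(t^{1/2})$.*

*Proof.* The kernel of $S_t^M$ is smooth on $M\times M$. In the collar, view it as a function of $(u,v)$ whose values are smoothing operators on $Y$, and put $\Theta(u)=S_t^M(u,u)$.

For $|u|,|v|<1$ the bordering does not contribute, so the kernels satisfy
$$DS_t^M=e^{-tDD^*},\qquad S_t^MD=e^{-tD^*D}.$$
On compact subsets of the collar, both heat kernels equal $p_t(u-v)e^{-tA^2}$ up to $O(t^\infty)$, with all derivatives. Subtracting the two identities on the diagonal gives $\Theta'+[A,\Theta]=O(t^\infty)$. Hence
$$\operatorname{Tr}(S_t^My_\pm)=-\int_{\pm u>0}\partial_u\big(\chi\operatorname{Tr}(\Theta K_\pm)\big)du+O(t^\infty)=\pm\operatorname{Tr}(\Theta(0)K_\pm)+O(t^\infty).$$

To find $\Theta(0)$, apply $G_M-Q_t^M$ to $\delta(u)\otimes g$ and let $u\downarrow0$. The jump relation gives $G_M(\delta\otimes g)=\mathcal E_Mg$, with limit $Cg$. Up to $O(t^\infty)$, the other term is
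$$\int_0^t\big(Ap_s(u)-p_s'(u)\big)e^{-sA^2}g\,ds\ \longrightarrow\ \tfrac12\operatorname{erf}(\sqrt tA)g+\tfrac12g .$$
By Duhamel's formula for $e^{i\tau A}$, the difference $\operatorname{erf}(\sqrt tA)-\operatorname{erf}(\sqrt tA_\pm)$ has trace norm at most a constant times $\sqrt t\,\|A-A_\pm\|_1$. So, in trace norm,
$$\Theta(0)=(C-P_\pm)+\tfrac12\operatorname{sgn}(A_\pm)\operatorname{erfc}(\sqrt t\,|A_\pm|)+O(t^{1/2}).$$
The middle term commutes with $P_\pm$, so its trace against $K_\pm$ is zero. This proves the first formula.

The two leading terms add up to $\operatorname{Tr}(kC)-\operatorname{Tr}(K_+P_+-K_-P_-)$. Since $K_\pm P_\pm=[K_\pm P_\pm,P_\pm]$, we have
$$K_+P_+-K_-P_-=[K_+P_+-K_-P_-,\,P_+]+[K_-P_-,\,P_+-P_-].$$
Each commutator has a smoothing entry, so this operator has trace zero. ∎

**Theorem 4.4.** *Formula (4.1) defines a smooth connection on $\operatorname{Det}T_X$. If $Y$ separates, it also defines smooth connections on $\operatorname{Det}(D^0,P_+)$ and $\operatorname{Det}(D^1,1-P_-)$, whose tensor product is the first.*

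*Proof.* Since the connection used to differentiate $T$ preserves its domain, a change of bordering changes $h(t)$ by
$$\operatorname{Tr}(\hat T'^{-1}\nabla\hat T'-\hat T^{-1}\nabla\hat T)=d\log\det{}_F(\hat T^{-1}\hat T').$$
This is independent of $t$. So the forms (4.1) patch together, provided they exist and are smooth for adapted pairs.

By (4.2) and Propositions 4.2 and 4.3, $h_X(t)$ is the sum of $\operatorname{Tr}(S_t^M\nabla D)$, the terms $e_\pm(t)$, a smooth form independent of $t$, and $O(t^{1/4})$. The $t$-derivative of the first term is $-\operatorname{Tr}(\nabla D\,D^*e^{-tDD^*})$. This has the usual local expansion in powers of $t^{1/2}$, smoothly in $b$. Hence $\operatorname{fp}h_X$ exists and is smooth.

If $Y$ separates, choose $a$ and $c_X$ to be direct sums over the two pieces. Then $h_X$ is the sum of the two corresponding functions. The same argument applies to each, with $\phi_0$ restricted to $X^i$ and the local expansion integrated over $X^i$. ∎

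## 5. Additivity of the connection

**Theorem 5.1.** *Let $D$ be a family of first-order elliptic operators of product form near $Y$, as in Section 2, and let $P_\pm$ be any Grassmann sections. Under the isomorphism (3.2),*
$$\nabla^{\rm BF}=\nabla^\zeta\otimes1+1\otimes\nabla^{\rm can}-\tfrac12\log2\;d\mu.\tag{5.1}$$
*If $\dim M$ is even, then $\mu=0$ and the isomorphism is parallel. In every dimension it becomes parallel after multiplication by $2^{-\mu/2}$.*

*Proof.* Work with an adapted pair. We first differentiate $\Phi=\hat\beta_M\mathcal E_X$, using $\nabla^X$ on $X$. The operator $\beta_X$ is parallel. Since $\mathcal W_M$ carries $\nabla^Y+K_-$, we have $\nabla\beta_M=-k\gamma_+$. Differentiating $\hat D\mathcal E_X=0$ and $\hat\beta_X\mathcal E_X=1$ gives
$$\nabla\mathcal E_X=-G_X(x+\nabla a)\mathcal E_X-\mathcal E_X(\nabla c_X)\mathcal E_X .$$
Therefore
$$(\nabla\Phi)\Phi^{-1}=(-k\gamma_++\nabla c_M)\mathcal E_M-\mathcal F(x+\nabla a)\mathcal E_M-\Phi(\nabla c_X)\mathcal E_M .$$
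The left side is smoothing, and so is every term on the right other than $\mathcal Fx\mathcal E_M$. Hence that term is smoothing too. Taking traces and using (3.1) and (4.2), we obtain
$$\operatorname{Tr}(\Phi^{-1}\nabla\Phi)=r_M-r_X-\operatorname{Tr}(kC)-\operatorname{Tr}(\mathcal Fx\mathcal E_M).\tag{5.2}$$

Now let $\pi$ run over the two projections of Lemma 3.2. For each $\nu$ and $\pi$, one of $\chi_\nu\mathcal E_M\pi$ and $\pi\mathcal F\phi_\nu x$ is smoothing and the other is regular. They may therefore be interchanged under the trace. Summing gives
$$\sum_\nu\operatorname{Tr}(\chi_\nu\mathcal E_M\mathcal F\phi_\nu x)=\sum_{\nu,\pi}\operatorname{Tr}(\pi\mathcal F\phi_\nu x\mathcal E_M\pi)=\operatorname{Tr}(\mathcal Fx\mathcal E_M).\tag{5.3}$$

On the other hand, (4.2) gives
$$h_M(t)-h_X(t)=r_M-r_X+\operatorname{Tr}\big((S_t^M-S_t^X)x\big)-\operatorname{Tr}\big(S_t^M(y_++y_-)\big).$$
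Insert Propositions 4.2 and 4.3, and then (5.3) and (5.2). The result is
$$h_M(t)-h_X(t)=\operatorname{Tr}(\Phi^{-1}\nabla\Phi)-e_+(t)-e_-(t)+O(t^{1/4}).$$
Applying fp yields
$$\omega_M=\omega_X+\operatorname{Tr}(\Phi^{-1}\nabla\Phi)-\tfrac12\log2\;d\mu .$$
This is (5.1) in the frames $[\hat T_M]$ and $[\hat T_X]\otimes[\Phi]$. ∎

Formula (5.1) shows that $\nabla^\zeta$ does not depend on $\chi$. The same holds on each separate piece, since $\chi_+$ and $\chi_-$ can be varied independently.

Now suppose that $Y$ separates. Write $\Omega$ for the Bismut–Freed curvature, and $\Omega^0(P)$, $\Omega^1(P)$ for the ζ-curvatures of $(D^0,P)$, $(D^1,1-P)$. Write $\mathbf R(P_+,P_-)$ for the curvature of $\nabla^{\rm can}$.

**Corollary 5.2.** *In every dimension,*
$$\Omega=\Omega^0(P_+)+\Omega^1(P_-)+\mathbf R(P_+,P_-).\tag{5.4}$$
*Around every loop in $B$, the Bismut–Freed holonomy is the product of the three corresponding holonomies. In particular, for every Grassmann section $P$,*
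$$\Omega=\Omega^0(P)+\Omega^1(P),\tag{5.5}$$
*and the Bismut–Freed holonomy is the product of the holonomies of the two pieces.*

*Proof.* The form $d\mu$ is exact, and $\operatorname{DET}(P,P)$ has the parallel frame $[1]$. ∎

We finish with the setting of [S1], where $D$ is a family of twisted chiral Dirac operators in even dimensions. Let $P(D^0)$ and $P(D^1)$ be the Calderón projections. Then $P(D^0)$ and $1-P(D^1)$ are Grassmann sections, and the problems $(D^i,P(D^i))$ are invertible [S1, BW]. Their ζ-connection forms $\omega^i$ are therefore globally defined on $B$.

**Corollary 5.3.** *In this setting the following hold.*

1. *For all Grassmann sections, $\mathbf R(P_+,P_-)=\Omega^0(P_-)-\Omega^0(P_+)$. In particular,*
$$\mathbf R\big(P(D^0),1-P(D^1)\big)=\mathbf R\big(P(D^0),P\big)+\mathbf R\big(P,1-P(D^1)\big).$$
2. *Under the isomorphism $\operatorname{Det}D\cong\operatorname{DET}(P(D^0),1-P(D^1))$ given by (3.2),*
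$$\nabla^{\rm BF}=\nabla^{\rm can}+\omega^0+\omega^1 .$$
3. *Let $I$ be the local index form, normalized so that the curvature theorem of [BF] reads $\Omega=[\int_MI]_{(2)}$. Then $\Omega^0(P)-[\int_{X^0}I]_{(2)}$ is unchanged when $X^0$ is replaced by any other family with the same collar data.*

*Proof.* For (1), subtract (5.5) with $P=P_-$ from (5.4). For (2), apply Theorem 5.1 to the Calderón sections, and trivialize the bundles of the two pieces by their determinant sections. For (3), equation (5.5) shows that the difference equals $[\int_{X^1}I]_{(2)}-\Omega^1(P)$. This depends only on $X^1$ and $P$. ∎

The displayed identity in (1) is the main theorem of [S1]. The case $P_+=P(D^0)$ of (1) is the relative curvature formula of [S2], for the ζ-connection used here.
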